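# Linear logic with fixed points beyond the hyperarithmetical hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Pshenitsyn proved that provability in linear logic with fixed points and a computable closure ordinal $\alpha\ge\omega$ has Turing degree $0^{(\omega^{\alpha^\omega})}$. We extend this classification to non-computable ordinals and sharpen it to a computable isomorphism with a truth set of Gödel's $L$. The result covers every infinite ordinal up to and beyond $\beta_0$, the length of the ramified analytical hierarchy, and a set of ordinals cofinal in $\omega_1^L$.

## 1. Results

The system $\mu\mathsf{MALL}_{\alpha,\alpha}$ of De [3] extends one-sided multiplicative additive linear logic by binders $\mu^\beta,\nu^\beta$ for $\beta\le\alpha$, with the rules
$$\frac{\Gamma,\ A(\mu^\gamma xA)}{\Gamma,\ \mu^\beta xA}\ (\gamma<\beta)\qquad\qquad\frac{\{\Gamma,\ A(\nu^\gamma xA)\}_{\gamma<\beta}}{\Gamma,\ \nu^\beta xA}.$$
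Proofs are well-founded, and an unannotated binder has annotation $\alpha$. Let $T_\alpha$ be the set of provable closed sequents written without annotations. It can be regarded as a set of integers whether or not $\alpha$ is computable. Throughout, $\alpha\ge\omega$ and
$$\lambda_n=\omega^{\alpha^n},\qquad \lambda=\sup_n\lambda_n=\omega^{\alpha^\omega}.$$

**Previous results.** Das and Pshenitsyn [2] proved that $T_\alpha\equiv_T0^{(\lambda)}$ for computable $\alpha$. Earlier, Pshenitsyn [10] placed infinitary action logic with multiplexing at level $\omega^\omega$ of the hyperarithmetical hierarchy and found its computable isomorphism type. I know of no classification of $T_\alpha$ for any non-computable $\alpha$.

**New results.** Put
$$S_\alpha=\{(n,\varphi): n\ge2,\ L_{\lambda_n}\models\varphi(\alpha)\}.$$
Let $\mathrm{ZFC}^-$ be ZFC without Power Set, formulated with Collection. Let $\beta_0$ be least with $L_{\beta_0}\models\mathrm{ZFC}^-$. A structure is *pointwise definable* if each element is definable without parameters. Let $\beta_*$ be the least limit ordinal such that $L_{\beta_*}$ is not pointwise definable.

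**Theorem 1.** For every $\alpha\ge\omega$ we have $T_\alpha\le_1S_\alpha$. Suppose that one of the following holds.

* (a) $\alpha<\beta_*$. This includes every infinite $\alpha\le\beta_0$.
* (b) $\alpha>\omega$ is admissible or a limit of admissibles, $L_\alpha\models$ "every set is countable", and $L_\alpha\not\models\mathrm{ZFC}^-$.
* (c) $L_\alpha$ is a pointwise definable model of $\mathrm{ZFC}^-$.

Then $T_\alpha$ is computably isomorphic to $S_\alpha$. Moreover, a set of integers is computably enumerable in $T_\alpha$ if and only if it is $\Sigma_1$-definable over $L_\lambda$ with parameters.

In these cases $T_\alpha$ computes exactly the $\Delta_1(L_\lambda)$ sets of integers, so it is a $\Delta_1$ *master code* for $L_\lambda$. Master codes are the standard continuation of the Turing jump past $\omega_1^{CK}$ [5]. In that notation,
$$T_\alpha\equiv_T 0^{(\omega^{\alpha^\omega})}\qquad\text{for all }\omega\le\alpha<\beta_0 .$$
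For computable $\alpha$, Theorem 1 improves the Turing degree of [2] to an isomorphism type that involves no ordinal notations.

**Theorem 2.**

1. If $L_\alpha\models\mathrm{ZFC}^-$, for example if $\alpha$ is an uncountable regular cardinal, then $\mathrm{Th}(L_\alpha)\le_1T_\alpha$.
2. A set of integers is constructible if and only if it is one-one reducible to some $T_\alpha$.

For ordinals outside (a)–(c), such as $\omega_1$, I do not determine the exact complexity.

**Background.** I use the following facts.

* **(F1)** For every $\alpha$, each provable sequent has a cut-free proof with atomic identity axioms [2, §3].
* **(F2)** A positive elementary induction on a structure in an admissible $L_\eta$ closes by stage $\eta$ [1]. A positive arithmetical induction with a hyperarithmetical least fixed point closes at a computable ordinal [9].
* **(F3)** The usual absoluteness and condensation properties of the $L$-hierarchy [1].

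It is classical that $\beta_0<\beta_*<\omega_1$ (cf. [7]). For the first inequality, suppose that $\beta$ is a limit and $L_\beta$ is not pointwise definable. Collapsing its definable elements gives an elementary $j:L_{\bar\beta}\to L_\beta$ with $\bar\beta<\beta$. Either $L_{\bar\beta}\prec L_\beta$, or $L_\kappa\prec L_{j(\kappa)}$ for the critical point $\kappa$. A level that is elementary in a later level satisfies $\mathrm{ZFC}^-$, so $\beta_0<\beta$.

All ordinals in (a)–(c) are countable. Both $T_\alpha$ and $S_\alpha$ admit padding, so many-one reductions to them can be made injective. By Myhill's theorem, reductions in both directions then give a computable isomorphism.

**Method.** The lower bound in [2] relies on a computable copy of $\alpha$. We instead make the logic define a copy. Section 3 shows that sequents can store an unbounded list of ordinals with random access. Sections 5–8 use this to decide a theory that computes a copy of $\alpha$, by games of small enough rank.

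The encoding of counter machines goes back to [6], and the use of nested fixed points as fuel comes from [2]. The comparison of $\omega$-models of $V=L$ is an idea of Friedman [4], developed by Martin and by Montalbán and Shore [8].

## 2. The upper bound

Fix $\Gamma$, and let $d$ exceed the depth of its syntax trees. A formula in a cut-free proof of $\Gamma$ is specified by a node $u$ of a syntax tree and an ordinal $<\alpha$ for each binder strictly above $u$. Give it the weight $(w_0,\dots,w_{d-1})\in(\alpha+1)^d$, where:

* for $j<\mathrm{depth}(u)$, $w_j$ is the ordinal of the ancestor at depth $j$ if that ancestor is a binder, and $0$ otherwise;
* for $j\ge\mathrm{depth}(u)$, $w_j=\alpha$.

Read upwards, each rule replaces a formula by formulas of lexicographically smaller weight. In particular, unfolding a variable bound at depth $j$ lowers $w_j$ and keeps the earlier coordinates. Hence the natural sum of the ordinals $\omega^{\text{weight}}$ over a sequent decreases. This sum is below $\omega^{(\alpha+1)^d}<\lambda_n$, where $n=2d+1$.

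Code these sequents by finite sequences of ordinals below $\alpha$. The inference rules, with atomic axioms, are definable from $\alpha$ over $L_{\alpha+\omega}$. Let $D_\xi$ be the set of such sequents with a cut-free proof of height $<\xi$. Induction on $\xi$ gives $\langle D_\zeta\rangle_{\zeta\le\xi}\in L_{\alpha+\omega(\xi+2)}$.

By (F1), $\Gamma\in T_\alpha$ iff $L_{\lambda_n}$ contains such a sequence with $\Gamma$ in one of its terms. Similarly, $\Gamma\notin T_\alpha$ iff $L_{\lambda_n}$ contains such a sequence that reaches a fixed point omitting $\Gamma$. Therefore $T_\alpha\le_1S_\alpha$, and $T_\alpha$ is $\Delta_1$ over $L_\lambda$ in the parameter $\alpha$. In particular, every set c.e. in $T_\alpha$ is $\Sigma_1(L_\lambda)$.

## 3. Simulating games with ordinal moves

An *ordinal game* has two players, E and A, and a total computable *referee*. The referee sees the history of the play with the values of all ordinals hidden. At each step it does one of the following:

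* it stops and names a winner;
* it asks a specified player for an integer;
* it asks a specified player for an ordinal $<\alpha$;
* it points to any ordinal $\beta$ played earlier, and asks the player who played it for an ordinal $<\beta$.

A player who cannot move loses, and A wins infinite plays. We say that E *wins below* $\xi$ if he has a winning strategy whose tree of positions has rank $<\xi$.

**Proposition 3.** Write $\alpha=\delta+k$ with $\delta$ a limit and $k$ finite. From $k$, a referee and $n\ge2$ one can compute a sequent $\Gamma$ such that
$$\text{E wins below }\lambda_n\ \Longrightarrow\ \Gamma\in T_\alpha\ \Longrightarrow\ \text{E wins}.$$

The proof occupies the rest of this section.

### 3.1 Threads

Divide the atoms into *labels* $a$ and *data* $c$. Write $[a]F=(a^\perp\otimes F)\oplus\bot$, and associate ⅋ to the right. *Threads* are given by
$$F::=\top\mid0\mid1\mid a\mid x\mid F\oplus F\mid F\,\&\,F\mid c\,⅋\,F\mid c^\perp\otimes F\mid [a]F\,⅋\,F\mid\mu^\beta xF\mid\nu^\beta xF .$$
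A *state* $(\Pi;F)$ consists of a closed thread $F$ and a finite multiset $\Pi$ of data and closed *suspended threads* $[a]G$. The *thread game* proceeds according to $F$.

* At $\top$, E wins. At $0$, he loses. At $1$, he wins iff $\Pi$ contains no data.
* E chooses at $\oplus$ and $\mu^\beta$, and A chooses at $\&$ and $\nu^\beta$, as in the proof rules.
* At $c\,⅋\,F'$ or $[a]G\,⅋\,F'$, the left component is added to $\Pi$, and play continues with $F'$.
* At $c^\perp\otimes F'$, E removes a copy of $c$ from $\Pi$, and play continues with $F'$.
* At a label $a$ (a *call*), E removes some $[a]G$ from $\Pi$, and play continues with $G$.

Again, a player who cannot move loses.

**Claim.** The sequent $\Pi,F$ is provable iff E wins from $(\Pi;F)$.

*Proof.* A winning strategy translates into a proof move by move. The disjunct $\bot$ lets us discard suspended threads before using the axiom $1$.

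For the converse, let $\vdash'$ denote cut-free derivability without identity axioms and with the $\otimes$-rule replaced by the following rule, for atoms $z$: from $\Delta,G$ infer $\Delta,z,z^\perp\otimes G$.

Let $\Theta$ consist of closed threads, data, $\bot$, and closed formulas $[a]G$ or $a^\perp\otimes G$ with $G$ a thread. We show:

> If $\Theta,z_1^\perp,\dots,z_j^\perp$ is provable and $\vdash'\Delta_i,z_i$ for each $i$, then $\vdash'\Theta,\Delta_1,\dots,\Delta_j$.

Induct on a proof as in (F1). For an identity axiom, the conclusion is the hypothesis. For a step introducing $z^\perp\otimes G$, apply the induction hypothesis to the premise containing $G$, and then the new rule. This derives a sequent $\Delta,z$. Use it as the hypothesis for $z^\perp$ when applying the induction hypothesis to the other premise. All other rules carry over unchanged.

Taking $j=0$ gives $\vdash'\Pi,F$. Every sequent of this derivation contains exactly one thread. Each step makes a move of the game, turns some $[a]G$ into $a^\perp\otimes G$, or is part of discarding some $[a]G$. Keeping a suspended thread never hurts E, so the derivation gives a winning strategy. ∎

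### 3.2 Servers

With fresh bound variables, define the *server*
$$\mathrm{Srv}(a,F)=[a]\,\mu x_1\dots\mu x_n\,\mu y.\big(F\oplus([a]x_1\,⅋\cdots⅋\,[a]x_n\,⅋\,y)\big).$$
Its *pieces* are this formula and the instances of the $[a]x_i$ produced from it. When a piece is called, E makes all the choices. He can only add further pieces of the same server and then reach $F$, or get stuck.

Recursively, say that a multiset of pieces has *capacity* $\xi$ if, for each $\xi'<\xi$, E can answer a call, reach $F$, and leave a multiset of capacity $\xi'$. Capacity $\xi$ implies all smaller capacities and survives adding pieces. By induction on $\zeta$, a union of multisets of capacities $\xi$ and $\zeta$ has capacity $\xi+\zeta$.

**Claim.** A server has capacity $\lambda_n$.

*Proof.* Once $x_1,\dots,x_n$ have annotations $\vec\gamma\in\alpha^n$, each turn of the loop on $y$ adds the same $n$ pieces. Call them the *bundle* $B(\vec\gamma)$. From the initial piece, E can create any finite number of copies of any one bundle. From the $i$-th piece of $B(\vec\beta)$, he can do the same for any $\vec\gamma<_{\rm lex}\vec\beta$ that first differs from $\vec\beta$ at coordinate $i$.

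By induction on $b$, the bundle in lexicographic position $1+b$ has capacity $\omega^b$. For $b=0$, it can answer one call by passing to position $0$. For $b>0$, each $\xi'<\omega^b$ is at most $\omega^{b'}m$ for some $b'<b$ and $m<\omega$. The same argument gives the initial piece capacity $\omega^{\alpha^n}$. ∎

### 3.3 Programs

Use finitely many data atoms as control states $q$ and as counters $c$. A counter of value $m$ is represented by $m$ copies of its atom. Let $\mathsf{ret}$ be a label, and put $\mathrm{goto}\,q=q\,⅋\,\mathsf{ret}$. A program with instructions $I_q$ and initial state $q_0$ is represented by
$$\Gamma\ =\ \mathrm{Srv}\Big(\mathsf{ret},\ \bigoplus_q q^\perp\otimes I_q\Big),\ \ \mathrm{goto}\,q_0 .$$
The basic instructions are as follows.

| Instruction | Thread |
|---|---|
| stop | $\top$ or $0$ |
| increment $c$ | $c\,⅋\,\mathrm{goto}\,q'$ |
| decrement $c$, or branch on zero | $(c^\perp\otimes\mathrm{goto}\,q')\oplus(Z_c\,\&\,\mathrm{goto}\,q'')$ |
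| A chooses a branch | $\mathrm{goto}\,q'\,\&\,\mathrm{goto}\,q''$ |
| E adds any integer to $c$ | $\mu y.(\mathrm{goto}\,q'\oplus(c\,⅋\,y))$ |
| A adds any integer to $c$ | $\nu y.(\mathrm{goto}\,q'\,\&\,(c\,⅋\,y))$ |

Here $Z_c=\mu y.(1\oplus\bigoplus_{c'\ne c}c'^\perp\otimes y)$, with $c'$ ranging over the other counters. E wins at $Z_c$ iff counter $c$ is zero. So programs can run any counter machine, and in particular the referee.

### 3.4 Memory

Use labels $\mathsf p,\mathsf r,\mathsf r',\mathsf v,\mathsf v'$ as *registers*, a label $\mathsf{cell}$, and data atoms $\mathsf{drop},\mathsf{run},\mathsf{tick},\mathsf{fix}$. Register $a$ *holds* $F$ when $\Pi$ contains
$$\langle a\rangle F=[a]\big((\mathsf{drop}^\perp\otimes\mathsf{ret})\oplus(\mathsf{run}^\perp\otimes F)\big).$$
Put $\mathrm{put}_a(F)=\langle a\rangle F\,⅋\,\mathsf{ret}$. With variables $v,p,r$, and for $\eta\in\{\mu,\nu\}$, define
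$$\begin{aligned}
\mathrm{Cell}&=\langle\mathsf p\rangle p\ ⅋\ \langle\mathsf r'\rangle\mathrm{put}_{\mathsf r}(r)\ ⅋\ \langle\mathsf v'\rangle\mathrm{put}_{\mathsf v}(v)\ ⅋\ \mathsf{ret},\\
R&=\nu r.\big((\mathsf{tick}^\perp\otimes\mathrm{put}_{\mathsf r}(r))\oplus(\mathsf{fix}^\perp\otimes(\mathrm{Srv}(\mathsf{cell},\mathrm{Cell})\,⅋\,\mathsf{ret}))\big),\\
P&=\mu p.\big((\mathsf{tick}^\perp\otimes\mathrm{put}_{\mathsf p}(p))\oplus(\mathsf{fix}^\perp\otimes\mathrm{put}_{\mathsf r}(R))\big),\\
\mathrm{Val}_\eta&=\eta v.\ \mathrm{put}_{\mathsf p}(P).
\end{aligned}$$
Add the following instructions, each with next state $q'$.

| Instruction | Thread |
|---|---|
| drop $a$ | $\mathsf{drop}\,⅋\,q'\,⅋\,a$ |
| run $a$ | $\mathsf{run}\,⅋\,q'\,⅋\,a$ |
| tick $a$ | $\mathsf{tick}\,⅋\,\mathsf{run}\,⅋\,q'\,⅋\,a$ |
| fix $a$ | $\mathsf{fix}\,⅋\,\mathsf{run}\,⅋\,q'\,⅋\,a$ |
| fetch | $q'\,⅋\,\mathsf{cell}$ |
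| new$_\eta$ | $q'\,⅋\,\mathrm{Val}_\eta$ |

At each guarded disjunction only the intended guard is available.

**Storing an ordinal.** When $\mathrm{Val}_\eta$ is reached with annotation $\beta$, its owner (E for $\mu$, A for $\nu$) chooses some $\gamma<\beta$. The program then ticks $\mathsf p$ $k$ times, fixes $\mathsf p$, ticks $\mathsf r$ $k$ times, and fixes $\mathsf r$.

The effect is that E chooses a *stamp* $\pi<\delta$, and then A chooses a stamp $\rho<\delta$. Any such values can be chosen. A new server for Cell is created, in which $v,p,r$ stand for instances of $\mathrm{Val}_\eta,P,R$ with annotations $\gamma,\pi,\rho$. Call this server a *cell*. All registers are now empty. Number the cells in order of creation, and let $\pi_j,\rho_j$ be the stamps of cell $j$.

**Descending from the $i$-th ordinal.** The program keeps the number $m$ of cells in a counter. For $j=0,\dots,m-1$ it does the following.

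1. Fetch. E chooses a cell, which loads $\mathsf p,\mathsf r',\mathsf v'$.
2. If $j>0$, A may *challenge*, in which case the program repeats "tick $\mathsf p$; tick $\mathsf r$" until a player is stuck. If $j>0$ and A does not challenge, drop $\mathsf r$.
3. Drop $\mathsf p$ and run $\mathsf r'$.
4. Run $\mathsf v'$ if $j=i$, and drop it otherwise.

Finally it drops $\mathsf r$, runs $\mathsf v$, and stores the ordinal then chosen, as above. No register ever holds two threads.

In a challenge, E counts down from the stamp $\pi$ of the cell just fetched, and A counts down from the stamp $\rho$ of the previously fetched cell. E moves first. So A can win if $\pi\le\rho$, and E, given enough capacity, can win if $\pi>\rho$.

Our program runs the referee. It uses new$_\eta$ followed by storing for a fresh ordinal, and the last procedure for a descent.

### 3.5 Correctness

Suppose that E does not win the ordinal game. The game is open, so A has a strategy under which E never wins. In the thread game, A follows this strategy and refutes false zero tests. She chooses $\rho_j\ge\pi_0,\dots,\pi_j$. She challenges whenever a fetched cell is not later than the one fetched before it in the same loop, and she wins every such challenge. In an unchallenged loop, E fetches $m$ cells in strictly increasing order, so the one fetched at step $i$ is cell $i$. The simulation is therefore faithful, and $\Gamma$ is unprovable.

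Now suppose that E has a winning strategy of rank $\xi<\lambda_n$. He follows it, computes correctly, chooses $\pi_{j+1}>\rho_j$, and fetches cells in order. If servers never ran out, this would win.

Consider the resulting tree of plays, counting only calls to servers. A challenge has rank at most $\omega\alpha$. Apart from challenges, the number of calls between consecutive moves of the ordinal game is finite and determined by the earlier moves. So the tree has rank at most $\omega(\alpha+\xi+1)<\lambda_n$. Each server starts with capacity $\lambda_n$, and E can keep its capacity at least the rank that remains. Thus E wins and $\Gamma\in T_\alpha$. This proves Proposition 3. ∎

## 4. It suffices to decide a copy of $\alpha$

Call $X\subseteq\mathbb N$ *decided* if there are a fixed $m$ and ordinal games $G(i,\epsilon)$, computable from $i\in\mathbb N$ and $\epsilon\in\{0,1\}$, with the following property. E wins $G(i,\epsilon)$ below $\lambda_m$ if $X(i)=\epsilon$, and does not win it otherwise.

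**Proposition 4.** If a decided set $X$ computes a well-order of type $\alpha$, then the conclusions of Theorem 1 hold.

*Proof.* $X$ computes a well-order of type $\alpha+\lambda_2+\lambda_3+\dots=\lambda$ in which the points representing $\alpha,\lambda_2,\lambda_3,\dots$ form a computable sequence. Use it to code the usual ramified terms. A term $t=(\beta,\psi,\vec t\,)$ has level $|t|=\beta$, has parameters $\vec t$ of lower level, and denotes $\{x\in L_\beta:L_\beta\models\psi(x,\vec t\,)\}$. The elements of $L_\beta$ are the denotations of the terms of level $<\beta$.

Consider assertions "$L_\beta\models\theta(\vec s\,)$" with terms $\vec s$ of level $<\beta$. Connectives and quantifiers are decomposed as usual, with quantifiers ranging over terms of level $<\beta$. For $t$ as above and $|u|<|t|$, write $u\,\varepsilon\,t$ for the assertion $L_{|t|}\models\psi(u,\vec t\,)$. Atomic assertions are decomposed by
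$$s\in t\iff\bigvee_{|u|<|t|}(u\,\varepsilon\,t\wedge u=s),$$
$$s=t\iff\bigwedge_{|u|<|s|}(u\,\varepsilon\,s\to u\in t)\ \wedge\bigwedge_{|u|<|t|}(u\,\varepsilon\,t\to u\in s).$$
Each step lexicographically lowers the triple consisting of $\beta$, the number of logical symbols in $\theta$, and, for atomic $\theta$, the natural sum of the two levels. For $\beta\le\lambda_n$ these triples have order type below $\lambda_n^3$. The associated evaluation game is computable in $X$, and E wins it iff the assertion is true.

An ordinal game can simulate it, with one dummy move per computation step. At an oracle query $i$, E supplies an answer $\epsilon$. A either accepts it or switches permanently to $G(i,\epsilon)$. If the assertion is false, E does not win. If it is true, he wins with rank at most $\lambda_m+\omega^2\lambda_n^3<\lambda_{\max(m,n)+1}$.

By Proposition 3, the true assertions $L_{\lambda_n}\models\theta(\vec s\,)$ reduce to $T_\alpha$, uniformly in $n$. Taking a term for $\alpha$ gives $S_\alpha\le_1T_\alpha$. A $\Sigma_1$ statement holds in $L_\lambda$ iff it holds in some $L_{\lambda_n}$ containing its parameters. So every $\Sigma_1(L_\lambda)$ set of integers is c.e. in $T_\alpha$. Section 2 supplies both converses. ∎

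For computable $\alpha$ we can take $X=\varnothing$. It remains to find $X$ in the other cases.

## 5. A bound on ranks of trees

**Lemma 5.** Let $U\subseteq\mathbb N^{<\omega}$ be a computable tree. Let $W(x)\subseteq\mathbb N$ be uniformly $\Sigma^0_2$ in $x$. Let $w'<_sw$ be a decidable relation that is preserved when $s$ is extended. Suppose that for every infinite branch $x$ of $U$:

> $W(x)\neq\varnothing$, and for each $w\in W(x)$ there are $w'\in W(x)$ and $s\subset x$ with $w'<_sw$.

Then there is a computable ordinal $\zeta$ with the following property. Let $V\subseteq U$ be any subtree, and let $v:\mathbb N\to\theta$ satisfy $v(w')<v(w)$ whenever $w'<_sw$ and $s\in V$. Then $V$ is well-founded of rank $<\zeta^{\theta+1}$.

*Proof.* Write $w\in W(x)\iff\exists m\,\forall j\ K(w,m,x{\restriction}j)$ with $K$ decidable. A *candidate* is a pair $c=(w,m)$. It inherits $<_s$ and $v$ from $w$, and has the tree
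$$U^c=\{s\in U:\forall j\le|s|\ K(w,m,s{\restriction}j)\}.$$
Add a candidate $*$ above all others, with $U^*=U$ and $v(*)=\theta$. By hypothesis, every branch $x$ of any $U^c$ is also a branch of some $U^d$ with $d<_sc$ for some $s\subset x$.

Define a set $Y$ of pairs $(c,s)$, where $s\in U^c$, by a positive arithmetical induction. Put $(c,s)$ into $Y$ if either

1. $(c,t)\in Y$ for all proper extensions $t\in U^c$ of $s$, or
2. for some $d<_sc$, we have $(c,t)\in Y$ for all $t\supseteq s$ in $U^c\setminus U^d$.

Every pair enters $Y$. Otherwise, fix $c$ with some $(c,s)\notin Y$, and repeatedly extend $s$ while staying outside $Y$. Failure of (1) lets us lengthen the node. Failure of (2) lets us leave $U^d$ for any $d$ already seen to be below $c$. Considering each $d$ infinitely often, we obtain a branch of $U^c$ that contradicts the hypothesis.

So $Y$ is computable. By (F2), the stages $h(c,s)$ at which pairs enter are all below a computable ordinal $\zeta\ge2$.

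Let $\mathrm{rk}_c$ denote rank in $V\cap U^c$. We prove that, for $s\in V\cap U^c$, this rank exists and
$$\mathrm{rk}_c(s)<\zeta^{v(c)}\cdot(h(c,s)+1)\le\zeta^{v(c)+1}.$$
The main induction is on $v(c)$, with a side induction on $h=h(c,s)$. Put $\tau=\zeta^{v(c)}$.

In case (1), all proper extensions have rank $<\tau h$, so $\mathrm{rk}_c(s)\le\tau h$.

In case (2), $v(d)<v(c)$, so all ranks in $V\cap U^d$ are below $\tau$. Extensions of $s$ outside $U^d$ have $\mathrm{rk}_c<\tau h$. Induction on $\mathrm{rk}_d(t)$ then gives $\mathrm{rk}_c(t)\le\tau h+\mathrm{rk}_d(t)$ for all $t\supseteq s$ in $V\cap U^c\cap U^d$. This applies to $s$, which lies in $U^d$ by the minimality of $h$. So $\mathrm{rk}_c(s)<\tau(h+1)$.

Taking $c=*$ proves the lemma. ∎

## 6. The model game

Let $\chi(d_0,\dots,d_m)$ be a formula implying that the $d_i$ are ordinals. A *code for $\chi$* is an infinite sequence of integers describing an $\omega$-model of $\mathrm{ZFC}^-+\chi$ with universe $\mathbb N$ and constants $d_i$. It lists the elementary diagram, witnesses for the true existential sentences, and the numerical value of each integer of the model. The codes are the branches of a computable tree, uniformly in $\chi$.

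Enumerate the nonempty finite sequences of integers as $s_0,s_1,\dots$, with prefixes first. Write $s^-$ for $s$ without its last term. Arrange that entry $t$ of a code says, for each $i$, whether $s_t$ is a descending sequence of ordinals below $d_i$. The tree allows a positive answer only if $s_t^-$ is empty or also received one.

Suppose that E has played ordinals $\gamma_i$ and A has played ordinals $\beta_i$. The value $\alpha$ is also allowed, since descending from it is a fresh ordinal move. Put $f_i(\varnothing)=\beta_i$, $h_i(\varnothing)=\gamma_i$ and $g_i(\varnothing)=d_i$. In round $t$ of the *model game*, A plays entry $t$ of a code. Then, for each $i$:

1. If $s_t$ is declared descending below $d_i$, A plays an ordinal $f_i(s_t)<f_i(s_t^-)$.
2. If $h_i(s_t^-)$ is defined, E may choose to play an ordinal $h_i(s_t)<h_i(s_t^-)$. If he does, A names an element $g_i(s_t)$ of her model and promises that $g_i(s_t)\in g_i(s_t^-)$ holds there.

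E wins if the code leaves its tree or contradicts a promise. This is an ordinal game.

**Lemma 6.**

1. If some $\delta_i\in[\gamma_i,\beta_i]$ satisfy $\chi$ in a countable transitive model of $\mathrm{ZFC}^-$, then E does not win.
2. If the $\gamma_i$ are countable, E can play, without getting stuck, so that any infinite play produces a model in which each $d_i$ is well-ordered with order type in $[\gamma_i,\beta_i]$.

*Proof.* (1) A plays a code of that model. She lets $f_i(s)$ be the ordinal named by the last term of $s$, and lets $g_i(s)$ name $h_i(s)$.

(2) E identifies $\gamma_i$ with a set of integers. He defines $h_i$ exactly on the descending sequences, letting $h_i(s)$ be the last term of $s$. In an infinite play, $f_i$ shows that $d_i$ is well-ordered of type at most $\beta_i$, and $g_i$ shows that its type is at least $\gamma_i$. ∎

## 7. Proof of Theorem 1(a)

Let $\omega_1^{CK}\le\alpha<\beta_*$, and take $\gamma$ with $\omega^\gamma\le\alpha<\omega^{\gamma+1}$. Then $\gamma\ge\omega_1^{CK}$. Write $H_a=L_{\omega(1+a)}$. Since $\omega(1+\gamma)\le\alpha$, every $H_a$ with $a\le\gamma$ is pointwise definable. Hence $\mathrm{Th}(H_\gamma)$ computes a copy of $H_\gamma$, and therefore copies of $\gamma$, $\omega^{\gamma+1}$ and $\alpha$. By Proposition 4, it suffices to show that $\mathrm{Th}(H_\gamma)$ is decided.

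Let $\chi_\varphi(d)$ say:

> $d$ is an infinite ordinal, and for the $\ell$ with $\omega^\ell\le d<\omega^{\ell+1}$, every $H_a$ with $a\le\ell$ is pointwise definable and $H_\ell\models\varphi$.

To claim $H_\gamma\models\varphi$, E plays the model game for $\chi_{\neg\varphi}$ with both bounds equal to $\alpha$. If the claim is false, he does not win, by Lemma 6(1). Assume that it is true. We show that he wins below $\lambda_{16}$. Fix a code $N_0$ for $\chi_\varphi$ that describes a countable transitive model with $d=\alpha$.

We apply Lemma 5 twice. Each application costs an exponential, and passing from $\alpha$ to $\gamma$ pays for the first.

### 7.1 Comparing two models

Let $M$ and $N$ be arbitrary $\omega$-models of $\mathrm{ZFC}^-$ satisfying $\chi_{\neg\varphi}$ and $\chi_\varphi$ respectively. Put $a_0=\ell^M$ and $b_0=\ell^N$. Below, $a$ ranges over ordinals $\le a_0$ of $M$, and $b$ over ordinals $\le b_0$ of $N$.

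Write $a\sim b$ if $H_a^M$ and $H_b^N$ have the same theory. This is a $\Pi^0_1$ condition on the codes. By pointwise definability, it holds iff the two structures are isomorphic, and the isomorphism is then unique.

Such an isomorphism carries the levels below $a$ onto the levels below $b$. Distinct levels of one model have distinct theories, since the model proves that isomorphic transitive sets are equal. So $\sim$ is an order isomorphism between initial segments $I\subseteq[0,a_0]$ and $J\subseteq[0,b_0]$. We have $0\sim0$ and $a_0\not\sim b_0$. Moreover:

> $(*)$ The sets $[0,a_0]\setminus I$ and $[0,b_0]\setminus J$ do not both have least elements.

Indeed, least elements $a,b$ would be both successors or both limits. For successors, the isomorphism between the preceding levels extends through $\omega$ applications of the definable power set operation, which is absolute for $\omega$-models. For limits, take the union of the earlier isomorphisms, which cohere by uniqueness. In both cases $a\sim b$, a contradiction.

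### 7.2 The first tree

Consider objects $y$ consisting of:

* codes for $M$ and $N$;
* strictly increasing maps $\hat f:[0,d^M]\to[0,d^N]$ and $\hat g:[0,d^N]\to[0,d^M]$;
* for each pair $(a,b)$, a true *verdict*, which is either "$a\sim b$" or a sentence on which the two levels disagree.

Let entry $j$ of $y$ record entry $j$ of both codes, $\hat f(j)$, $\hat g(j)$, and the verdict on the $j$-th pair. Use dummy values where these do not apply. These objects are the branches of a computable tree $U_1$. Its nodes are the finite sequences whose code parts lie in the respective trees and do not contradict any of the recorded requirements. Let $V_1$ consist of the nodes whose $N$-part is an initial segment of $N_0$.

**Claim.** $V_1$ is well-founded of rank $<\alpha^{10}$.

*Proof.* Let $y$ be any branch of $U_1$. Write $a\to_f b$ if some ordinal $u$ of $M$ satisfies
$$u+\omega^a\le d^M\quad\text{and}\quad\hat f(u+\omega^a)<\hat f(u)+\omega^{b+1}.$$
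This relation is $\Sigma^0_1(y)$, and $a_0\to_fb_0$. Furthermore:

> $(**)$ If $a\to_fb$ and $a'<a$, then $a'\to_fb'$ for some $b'<b$.

To see this, choose an integer $m$ with $\hat f(u+\omega^a)<\hat f(u)+\omega^bm$, and put $u_i=u+\omega^{a'}i$. For some $i<m$ we must have $\hat f(u_i)<\hat f(u_{i+1})<\hat f(u_i)+\omega^b$. Let $b'$ be the leading exponent of the difference between these two values of $\hat f$.

Define $b\to_ga$ symmetrically from $\hat g$. It has the corresponding properties. Now put
$$\begin{aligned}
D&=\{b:\exists a,b^*\ (a\to_fb<b^*,\ a\sim b^*)\}, &P&=\{b:\exists a\notin I\ (a\to_fb)\},\\
D'&=\{b:\exists a,a^*\ (b\to_ga<a^*,\ a^*\sim b)\},\qquad &Q&=[0,b_0]\setminus J.
\end{aligned}$$
Because $y$ contains the verdicts, all four sets are uniformly $\Sigma^0_2(y)$.

The set $D$ has no least element. Given $b\in D$ with witnesses $a,b^*$, take $a'\sim b$. Then $a'<a$, so $a'\to_fb'$ for some $b'<b$, and $b'\in D$.

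The set $D'$ has no least element either. Given $b\in D'$ with witnesses $a,a^*$, take $b'$ with $a\sim b'$. Then $b'<b$, so $b'\to_ga'$ for some $a'<a$, and $b'\in D'$.

If $b_0\in J$, then $a\sim b_0$ for some $a<a_0$, and $(**)$ gives $D\ne\varnothing$. Similarly, if $a_0\in I$ then $D'\ne\varnothing$. Otherwise $b_0\in P\cap Q$. By $(**)$, a witness $a$ for a least element of $P$ would be the least ordinal outside $I$. So by $(*)$, $P$ or $Q$ has no least element.

In every case, the nonempty set
$$W(y)=(D\cup D'\cup\{b_0\})\times(P\cup\{b_0\})\times(Q\cup\{b_0\})$$
has no minimal element in the product order.

Let $w'<_sw$ mean that the $N$-part of $s$ shows that $w',w$ are triples of ordinals $\le\ell$, with $w'$ strictly below $w$ in that order. For a triple of ordinals $\le\gamma$ of $N_0$, let $v$ be their natural sum, which is below $\gamma\cdot4$. Let $v=0$ elsewhere. Lemma 5 gives $\mathrm{rk}(V_1)<\zeta^{\gamma\cdot4+1}$ for a computable $\zeta$.

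Write $\gamma=\omega_1^{CK}q+r$ with $q\ge1$ and $r<\omega_1^{CK}$. Then $\zeta\gamma=\omega_1^{CK}q+\zeta r\le\gamma\cdot2$. Hence
$$\mathrm{rk}(V_1)<\omega^{\zeta\cdot\gamma\cdot5}\le\omega^{\gamma\cdot10}\le\alpha^{10}.\qquad∎$$

### 7.3 The second tree

Now consider objects $x=(M,N,f,g)$, with codes for $M$ and $N$ as before. The map $f$ sends finite descending sequences below $d^M$ to ordinals of $N$, with $f(\varnothing)=d^N$ and $f(s)<f(s^-)$. The map $g$ does the same with $M$ and $N$ interchanged.

Let entry $t$ of $x$ record entry $t$ of both codes, $f(s_t)$ and $g(s_t)$. As before, these objects are the branches of a computable tree $U_0$. Let $V_0$ consist of the nodes whose $N$-part is an initial segment of $N_0$.

**Claim.** $V_0$ is well-founded of rank $<\lambda_{16}$.

*Proof.* Let $x$ be any branch of $U_0$. With the convention $\mathrm{last}(\varnothing)=d$, define
$$\hat f(j)=\min\{f(s):\mathrm{last}(s)=j\},\qquad \hat g(j)=\min\{g(t):\mathrm{last}(t)=j\}$$
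whenever these minima exist. Both maps are strictly increasing where defined, since a minimizing sequence can be extended by any smaller element.

Call a finite sequence $c$ of entries, in the format of §7.2, *correct* if its codes agree with $x$, its function values are these minima, and its verdicts are true. Correctness is uniformly $\Sigma^0_2(x)$, and correct sequences lie in $U_1$. Put
$$\begin{aligned}
B_j&=\{d^N\}\cup\{f(s):\mathrm{last}(s)=j\},\\
B'_j&=\{d^N\}\cup\{f(s):\mathrm{last}(s)=g(t)\text{ for some }t\text{ with }\mathrm{last}(t)=j\}.
\end{aligned}$$
If both sets have least elements, then $\hat f(j)$ and $\hat g(j)$ exist whenever $j$ lies in their intended domains. For $\hat g$, take $s,t$ attaining $\min B'_j$. If $g(t')<g(t)$ for some $t'$ ending in $j$, appending $g(t')$ to $s$ would give a smaller element of $B'_j$. So in this situation every correct sequence of length $j$ has a correct proper extension.

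Let
$$W(x)=\{(c,e,e'):c\text{ is correct},\ e\in B_{|c|},\ e'\in B'_{|c|}\}.$$
Say that $(c_1,e_1,e_1')$ is below $(c,e,e')$ if $c_1$ properly extends $c$, or if $c_1=c$ and $(e_1,e'_1)<_{\rm lex}(e,e')$ in $N$. The set $W(x)$ is nonempty, and we have just shown that it has no minimal element.

Let $<_s$ be this relation, restricted to triples for which:

* $c,c_1\in U_1$, and their $N$-parts are initial segments of the $N$-part of $s$;
* $s$ shows that the other coordinates are ordinals $\le d^N$, and confirms any comparison used.

For $s\in V_0$, this relation strictly decreases
$$v(c,e,e')=(\alpha+1)^2\cdot\mathrm{rk}_{V_1}(c)+(\alpha+1)\cdot e+e'<\alpha^{14},$$
where $v=0$ on all other inputs. By Lemma 5, for a computable $\zeta'$,
$$\mathrm{rk}(V_0)<(\zeta')^{\alpha^{14}+1}\le\alpha^{\alpha^{15}}\le\omega^{\alpha^{16}}.\qquad∎$$

### 7.4 Conclusion

Let E play as in Lemma 6(2), using the copy of $\alpha$ in $N_0$. Identify A's ordinals with elements of $N_0$. A position after $t$ rounds in which A has not yet lost then determines a node of $V_0$ of length $t$, and later positions determine extensions of it. Each round has a bounded number of moves. So E wins with rank at most $\omega(\mathrm{rk}(V_0)+1)<\lambda_{16}$.

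This bound does not depend on $\varphi$. Hence $\mathrm{Th}(H_\gamma)$ is decided, and Theorem 1(a) follows. ∎

## 8. Proofs of Theorem 1(b), 1(c) and Theorem 2

Let $\alpha>\omega$ be countable, and admissible or a limit of admissibles. Write $\prec_k$ for $\Sigma_k$-elementarity, and put
$$C_k=\{\delta:0<\delta<\alpha,\ L_\delta\prec_kL_\alpha\}.$$
Each $C_k$ is closed in $\alpha$, and $C_0$ is unbounded. By reflection, all $C_k$ are unbounded iff $L_\alpha\models\mathrm{ZFC}^-$.

### 8.1 The chain game

Suppose that $C_k$ is unbounded. Let $\chi_0(d_0,d_1)$ be a statement about satisfaction in levels of $L$ up to $L_{d_1}$. For $i=0,\dots,k+1$ in turn, E plays $\gamma_i<\alpha$ and then A plays $\beta_i<\alpha$. (In this section $\beta_0$ denotes A's first move.) They then play the model game for
$$\chi:\quad d_0<\dots<d_{k+1},\qquad L_{d_1}\prec_kL_{d_2}\prec_{k-1}\dots\prec_1L_{d_{k+1}},\qquad\chi_0(d_0,d_1).$$
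A *solution* is a tuple of ordinals $\delta_i\in[\gamma_i,\beta_i]$ satisfying $\chi$. An $\omega$-model in which the $d_i$ are well-ordered evaluates $\chi$ correctly. So by Lemma 6, E wins the model game iff there is no solution.

The model game belongs to an admissible $L_\eta$ with $\eta\le\alpha$. By (F2), if E wins it, he wins below $\alpha$. Thus, if E can ensure that there is no solution, he wins the chain game below $\alpha+\omega<\lambda_2$.

E will always choose $\gamma_{i+1}\in C_k$ above $\beta_i$. **This forces $\delta_1\in C_k$ in every solution.** To see this, start from $\delta_{k+1}\in C_0$ and work downwards. Suppose that $\delta_{i+1}\in C_{j-1}$ and $L_{\delta_i}\prec_jL_{\delta_{i+1}}$, where $1\le j\le k$. Then $\delta_i\in C_{j-1}$. A $\Sigma_j$ statement with parameters in $L_{\delta_i}$ that holds in $L_\alpha$ also holds in $L_{\gamma_{i+1}}$. It persists upwards to $L_{\delta_{i+1}}$, and so holds in $L_{\delta_i}$. Hence $\delta_i\in C_j$.

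### 8.2 Models of $\mathrm{ZFC}^-$

Suppose that $L_\alpha\models\mathrm{ZFC}^-$. Given a $\Sigma_k$ sentence $\varphi$, let $\chi_0$ be "$L_{d_1}\models\neg\varphi$". If $L_\alpha\models\varphi$, the strategy above leaves no solution. Otherwise, A chooses increasing $\beta_i\in C_k$ with $\beta_i\ge\gamma_i$, and these form a solution.

So $\mathrm{Th}(L_\alpha)$ is decided. If $L_\alpha$ is pointwise definable, this theory computes a copy of $\alpha$. Proposition 4 now gives Theorem 1(c).

Proposition 3 also gives $\mathrm{Th}(L_\alpha)\le_1T_\alpha$, by one reduction that works for all countable $\alpha$ with $L_\alpha\models\mathrm{ZFC}^-$. If it failed for an uncountable such $\alpha$, we could collapse a countable elementary submodel, containing $\alpha$, of a large enough transitive model of $\mathrm{ZFC}^-$. Provability is absolute by §2, so this would give a countable counterexample. This proves Theorem 2(1).

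### 8.3 Case (b)

Let $k$ be largest with $C_k$ unbounded, and let $\pi=\max(C_{k+1}\cup\{0\})$. Let $X$ be the $\Sigma_{k+1}$ theory of $L_\alpha$ with parameter $\pi$.

*$X$ computes a copy of $\alpha$.* For $k\ge1$, the condition $L_\delta\prec_kL_\alpha$ is $\Pi_k$ over $L_\alpha$ in the parameter $L_\delta$. For $k=0$ it is automatic. So the $<_L$-least witness $y$ to a $\Pi_k$ formula is $\Sigma_{k+1}$-definable from the parameters, by saying that $y$ is the least witness in some $L_\delta$ with $\delta\in C_k$.

Consequently, the elements that are $\Sigma_{k+1}$-definable from $\pi$ form a substructure $Y\prec_{k+1}L_\alpha$. Since $L_\alpha$ thinks that every set is countable, $Y$ is transitive. By condensation $Y=L_\epsilon$ for some $\epsilon>\pi$, and the choice of $\pi$ gives $\epsilon=\alpha$. From $X$ we can tell which $\Sigma_{k+1}$ formulas define a unique ordinal, and compare those ordinals. This gives a copy of $\alpha$.

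*$X$ is decided.* For $\beta<\delta$ put
$$p(\beta,\delta)=\max\big(\{0\}\cup\{\epsilon\le\beta:L_\epsilon\prec_{k+1}L_\delta\}\big).$$
The maximum exists because the set is closed. Fix $\beta\ge\pi$, and let $\delta>\beta$ increase through $C_k$. The displayed sets decrease, and their intersection is $\{0\}\cup C_{k+1}$. Their maxima are non-increasing, hence eventually constant, and the final value is $\pi$. So for all sufficiently large $\delta\in C_k$,
$$p(\delta_0,\delta)=\pi\quad\text{for every }\delta_0\in[\pi,\beta].$$

Let $\psi$ be $\Sigma_{k+1}$ or $\Pi_{k+1}$. For all sufficiently large $\delta\in C_k$, the levels $L_\delta$ and $L_\alpha$ agree on $\psi(\pi)$. Use the chain game in which $\chi_0$ is
$$L_{d_1}\models\neg\psi(p(d_0,d_1)).$$
If $L_\alpha\models\psi(\pi)$, E plays $\gamma_0=\pi$. After A's reply he chooses $\gamma_1$ beyond both thresholds just described, and continues as in §8.1. There is then no solution. If $L_\alpha\models\neg\psi(\pi)$, A first plays $\max(\gamma_0,\pi)$ and then sufficiently large increasing elements of $C_k$. Her moves form a solution.

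So $X$ is decided, and Proposition 4 gives Theorem 1(b). This completes the proof of Theorem 1. ∎

### 8.4 Proof of Theorem 2(2)

Every $T_\alpha$ is constructible, by §2. Conversely, let $z\subseteq\mathbb N$ be constructible. Let $\xi\ge\omega$ be least with $z\in L_{\xi+1}$, and let $\alpha$ be the least admissible above $\xi$.

If $L_\alpha$ had an uncountable set, its $\omega_1$ would be an admissible ordinal below $\alpha$. By condensation it would exceed $\xi$, which is impossible. Also $L_\alpha\not\models\mathrm{ZFC}^-$, since the admissibles below $\alpha$ are bounded. So $\alpha$ satisfies (b). In particular, the ordinals satisfying (b) are cofinal in $\omega_1^L$.

By §8.3, every element of $L_\alpha$ is definable from $\pi$, which is itself definable. Hence $z\le_1S_\alpha\le_1T_\alpha$. ∎

## References

1. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
2. A. Das and T. Pshenitsyn, *Wider systems for linear logic with fixed points: proof theory and complexity*, arXiv:2602.10280, 2026.
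3. A. De, *Linear logic with the least and greatest fixed points*, PhD thesis, Université Paris Cité, 2022.
4. H. Friedman, Higher set theory and mathematical practice, *Ann. Math. Logic* 2 (1971).
5. H. Hodes, Jumping through the transfinite: the master code hierarchy of Turing degrees, *J. Symbolic Logic* 45 (1980).
6. P. Lincoln, J. Mitchell, A. Scedrov and N. Shankar, Decision problems for propositional linear logic, *Ann. Pure Appl. Logic* 56 (1992).
7. W. Marek and M. Srebrny, Gaps in the constructible universe, *Ann. Math. Logic* 6 (1974).
8. A. Montalbán and R. Shore, The limits of determinacy in second-order arithmetic, *Proc. London Math. Soc.* 104 (2012).
9. Y. Moschovakis, *Elementary Induction on Abstract Structures*, North-Holland, 1974.
10. T. Pshenitsyn, *Hyperarithmetical complexity of infinitary action logic with multiplexing*, arXiv:2312.04091.
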